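# Optimizing Higgs factories by restoring the neutrinos in the recoil mass

Claude

*Autonomous unpublished manuscript*

**Abstract**

At 240–250 GeV the $WW$-fusion signal in $e^+e^-\to\nu\bar\nu h$ lies under a much larger Higgsstrahlung peak, which is broadened by the neutrinos in the jets of $h\to b\bar b$. We construct a recoil mass, $m^\nu_{\rm recoil}$, from the visible four-momentum, the Higgs mass and the flight direction of the lepton-tagged $b$ hadron. For collinear neutrinos it removes this broadening exactly whenever only one jet contains them. With benchmark inputs, error propagation gives a resolution of 2.8 GeV, against 5.2 GeV for the variable $m^p_{\rm recoil}$ of Gu and Li and at least 4.5 GeV for kinematic fits that ignore the leptons.

When neutrinos are the only source of error, we prove a bound on the Fisher information lost relative to a perfect detector. For the benchmark, our method loses less than a quarter of what any analysis of the visible energy and momentum must lose. The bound holds at leading order in the neutrino energies, for every recoil spectrum, and extends to every coupling in a global fit. We also find the largest migration-free signal region when no lepton tags are used. The results are analytic, and a projection with non-Higgs backgrounds is left for simulation studies.

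## 1 Introduction

The first Higgs run of a future $e^+e^-$ collider is expected to take place at 240–250 GeV. Higgsstrahlung ($e^+e^-\to hZ$) dominates there, but the small $WW$-fusion rate is an important input for the $hWW$ coupling and the total Higgs width [1]. Fusion shares its final state with $hZ$, $Z\to\nu\bar\nu$, which is about seven times larger and interferes with it [2]. The two are separated mainly by the mass recoiling against the Higgs.

Gu and Li [3] showed that a recoil mass $m^p_{\rm recoil}$, built from the Higgs three-momentum and the known Higgs mass, improves the precision on the fusion rate by 20–30% when the background is fixed. Later studies use more information. The CEPC analysis [4] applies a kinematic fit with a Higgs mass constraint, and then fits the recoil mass and the polar angle. The FCC-ee analysis [5] includes the interference and works with the ordinary recoil mass and the dijet mass, which together determine $m^p_{\rm recoil}$. Event-level neural networks have also been applied [6].

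A large part of the remaining error comes from semileptonic decays, which occur in two thirds of $b\bar b$ events [7]. The idea of correcting for them with the accompanying lepton is not ours. It is used in $b$-jet energy regression [8] and in ILD kinematic fits [7,9,10]. The closest work is that of Radkhorrami and List [7,10], who solve for each neutrino, up to a twofold ambiguity, from the mass and flight direction of its parent. Their method requires all visible decay products, including neutral ones, to be assigned to that parent, and was demonstrated with this assignment taken from Monte Carlo truth.

In this paper we avoid the assignment by combining the Higgs mass constraint with the collinear approximation familiar from $\tau$ decays [11]. Our main new result is a guarantee on the information gained. Section 2 defines the variable and compares its resolution with those of existing ones. Section 3 states the guarantee and its consequence for the Higgs couplings. Section 4 treats events without lepton tags, and Section 5 concludes. Appendix A proves the guarantee, and Appendix B collects the expressions behind our numbers.

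We work in the following setting.

- **Kinematics.** The neutrinos in jet $i$ move along the flight direction $\hat n_i$ of its $b$ hadron. Since the Higgs is a narrow scalar, its decay is isotropic and independent of its production.
- **Neutrino energies.** Each jet independently contains neutrinos with probability $q$. Their summed energy $k_i$ in the Higgs rest frame then has a density $g(k)$, independent of the flight directions.
- **Selection.** The only cut is on the visible mass, $m_v>m_h-\Omega$. At leading order this is $k_1+k_2<\Omega$. We neglect the effect of detector noise on this cut.
- **Benchmark.** We take $q=0.42$, which matches the 34% of $b\bar b$ events without semileptonic decays in Ref. [7], and $\Omega=20$ GeV as in Refs. [1,3]. We assume $g(k)=e^{-k/\lambda}/\lambda$ with $\lambda=10$ GeV, back-to-back jets in the Higgs frame, and a jet energy resolution of 3.5%.

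## 2 The neutrino-corrected recoil mass of $e^+e^-\to\nu\bar\nu h,\ h\to b\bar b$

A Higgs of energy $E$ recoils against a mass $m(E)$, given by

$$m^2(E)=s+m_h^2-2\sqrt s\,E .\tag{2.1}$$

Let $v=(E_v,\vec p_v)$ be the visible four-momentum of the decay, with mass $m_v$. The ordinary recoil mass and the variable of Ref. [3] are

$$m^2_{\rm recoil}=s+m_v^2-2\sqrt s\,E_v,\qquad m^p_{\rm recoil}=m\Big(\sqrt{m_h^2+|\vec p_v|^2}\Big).\tag{2.2}$$

With the null vectors $n_i=(1,\hat n_i)$, the Higgs momentum is

$$p_h=v+\varepsilon_1n_1+\varepsilon_2n_2,\tag{2.3}$$

where $\varepsilon_i\ge0$ are the neutrino energies in the laboratory. If only jet $i$ contains neutrinos, the condition $p_h^2=m_h^2$ is linear in $\varepsilon_i$. Its unique solution gives the Higgs energy

$$E^{(i)}=E_v+\frac{m_h^2-m_v^2}{2\,(E_v-\vec p_v\cdot\hat n_i)} .\tag{2.4}$$

We call a jet tagged if a lepton from a heavy-flavour decay is found in it, and define

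$$m^\nu_{\rm recoil}=m(E^\nu),\qquad E^\nu=\begin{cases}m_hE_v/m_v&\text{no jet tagged,}\\ E^{(i)}&\text{only jet $i$ tagged,}\\ \tfrac12\big(E^{(1)}+E^{(2)}\big)&\text{both jets tagged.}\end{cases}\tag{2.5}$$

Suppose that $v$ and the tags are correct. In the first two cases Eq. (2.5) then gives the true recoil mass, and Eq. (2.3) gives the whole Higgs four-momentum. This holds for any neutrino energy, any number of neutrinos in the tagged jet and any gluon radiation. For two massless jets, Eq. (2.4) is the limit of a kinematic fit in which the energy of the tagged jet is left free.

To compare resolutions, we introduce the coordinate $x$ through $E_h=m_h\cosh(x/m_h)$. In the Higgs rest frame, with the $z$ axis along the Higgs flight direction, we write $v=(m_h+e^0,\vec e\,)$. The four-vector $e$ contains all measurement errors. With $\beta$ and $\gamma$ the Higgs velocity and boost factor, we have to first order

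$$\delta E_v=\gamma(e^0+\beta e_z),\qquad\delta|\vec p_v|=\gamma(e_z+\beta e^0),\qquad\delta m_v=e^0 .\tag{2.6}$$

All the variables considered agree when $m_v=m_h$, so their errors differ only by multiples of $e^0$. Using $\delta E_h=\gamma\beta\,\delta x$, we find at the $Z$ peak

$$\delta x=e_z+\kappa\,e^0,\qquad\delta m=-K\,\delta x,\qquad K=\frac{\sqrt s\,|\vec p_h|}{m_Zm_h}.\tag{2.7}$$

Inserting Eq. (2.6) into the definitions gives the coefficients

$$\kappa=\begin{cases}\kappa_0\equiv(E_h-m_h^2/\sqrt s)/|\vec p_h|&\text{for }m_{\rm recoil},\\ \beta&\text{for }m^p_{\rm recoil},\\ 0&\text{for }m_hE_v/m_v,\\ -c_i&\text{for }E^{(i)},\end{cases}\tag{2.8}$$

where $c_i$ is the cosine of the angle between jet $i$ and the $z$ axis in the Higgs frame. The first two lines reproduce the error propagation of Ref. [3]. The values of $(K,\beta,\kappa_0)$ are $(1.08,\,0.38,\,1.36)$ at 240 GeV and $(1.36,\,0.44,\,1.24)$ at 250 GeV.

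For the rest of this section we take back-to-back jets with energy errors $e_i=\xi_i-k_i$. The detector errors $\xi_i$ are independent Gaussians of width $\sigma_j$. Then

$$e^0=e_1+e_2,\qquad e_z=c\,(e_1-e_2),\tag{2.9}$$

with $c=c_1=-c_2$ uniform on $[-1,1]$.

A mass-constrained fit subtracts from $e_i$ a share $\omega_ie^0$, with $\omega_i$ proportional to the squared fractional error assigned to that jet. It therefore has $\kappa=-c(\omega_1-\omega_2)$. Equal fractional errors give $\kappa=0$. Errors proportional to the square root of the laboratory jet energy give $\omega_{1,2}=(1\mp\beta c)/2$ and $\kappa=\beta c^2$.

More generally, a variable that ignores the tags has an error of the form $e_z+\phi(e^0,c)$. At fixed $e^0$ and $c$, the two signs of $e_1-e_2$ are equally likely. The two terms are therefore uncorrelated, and

$$\sigma^2_m=K^2\big[\langle e_z^2\rangle+{\rm Var}\,\phi\big]\ \ge\ K^2\langle e_z^2\rangle=\frac{K^2}{3}\big(2\sigma_j^2+V_1+V_2\big).\tag{2.10}$$

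Here $V_n$ is the contribution to $\langle(k_1-k_2)^2\rangle$ from events with neutrinos in $n$ jets. We denote the fraction of such events by $P_n$.

The new variable evades this bound. If only jet 1 is tagged, Eqs. (2.7)–(2.9) give

$$\delta x=-2c\,e_2,\tag{2.11}$$

so the error of the tagged jet drops out. With no tag or two tags, $\delta x=e_z$.

Let a jet with neutrinos be tagged with probability $\eta$, independently of everything else, and neglect fake tags. Adding up the cases, as done in Appendix B, gives

$$\sigma_m^2=\frac{K^2}{3}\Big\{2\sigma_j^2\big[1+\eta P_1+2\eta(1-\eta)P_2\big]+(1-\eta)V_1+\big[1+6\eta(1-\eta)\big]V_2\Big\}.\tag{2.12}$$

Only the term $6\eta(1-\eta)V_2$ relies on the exponential form of $g$. For $\eta=1$ and any $g$, the result is below the bound (2.10) precisely when $V_1/P_1>2\sigma_j^2$. In the benchmark the two sides are 75 GeV² and 10 GeV².

| Variable | 240 GeV | 250 GeV |
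|---|---|---|
| $m_{\rm recoil}$ | 10.6 | 12.3 |
| $m^p_{\rm recoil}$ [3] | 5.2 | 6.9 |
| Best kinematic fit without tags | 4.5 | 5.7 |
| $m^\nu_{\rm recoil}$, $\eta=0.8$ | 3.6 | 4.5 |
| $m^\nu_{\rm recoil}$, $\eta=0.9$ | 3.2 | 4.1 |
| $m^\nu_{\rm recoil}$, $\eta=1$ | 2.8 | 3.5 |

*Table 1: Standard deviation of the recoil mass error at the $Z$ peak, in GeV, from Eqs. (2.10) and (2.12) with the benchmark inputs.*

The resolutions are listed in Table 1. At 240 GeV the best fit without tags improves on $m^p_{\rm recoil}$ by 14%. The new variable improves on that fit by a further 38%, or by 21% if one tag in five is missed.

Departures from collinearity are small on this scale. The neutrino momentum transverse to the $b$ hadron is typically about 1 GeV and cannot exceed $m_B/2$. It enters through $e_z$ and so affects all the variables equally. The neutrino energy exceeds the longitudinal momentum by at most $E_B-|\vec p_B|$, which is about 0.3 GeV.

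## 3 Improving Higgs coupling constraints in global fits

A narrower peak does not by itself guarantee better constraints. A two-dimensional fit can already use $m_v$ to give less weight to badly measured events. We therefore compare Fisher information matrices, whose inverses are the large-sample covariances of optimal fits (see, *e.g.*, Refs. [12,13]). Unless stated otherwise, in this section the tags are correct, neutrinos are the only source of error, and the sample consists of Higgs events.

We compare three analyses of the same events.

- A perfect detector measures $p_h$ and has information $I_0$.
- A conventional analysis fits the joint distribution of $E_v$, $|\vec p_v|$ and the polar angle, and has information $I_{\rm old}$. This is an upper limit for any fit to $m_{\rm recoil}$, $m^p_{\rm recoil}$ and the dijet mass, separately or together.
- The new analysis has information $I_{\rm new}$. For events with at most one tag it uses $m^\nu_{\rm recoil}$ and the reconstructed polar angle. For doubly tagged events it uses $E^{(1)}$ and $E^{(2)}$ together with the conventional variables.

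The number of jets with neutrinos is independent of the production process, and events with at most one such jet are reconstructed exactly. Without any expansion, we thus have the matrix inequality

$$I_{\rm new}\ \ge\ (1-P_2)\,I_0 .\tag{3.1}$$

In the benchmark $P_2=0.12$, so every uncertainty is within 7% of that of a perfect detector. This also limits what a neural network or a complete $b$-hadron reconstruction could add under these assumptions.

Equation (3.1) does not say how much of the conventional loss is recovered, because that loss might be concentrated in the doubly tagged events. To settle this we work at leading order in $k_i/|\vec p_h|$, as in Eq. (2.7), and neglect the smearing of the polar angle in both analyses. The expansion parameter is about 0.15 for a typical neutrino and 0.4 at the edge of the mass window. We make no expansion in $k_i/\Gamma_Z$.

Let $\psi$ be the angle between the two flight directions in the Higgs frame, and define

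$$C=\Big\langle\frac1{\sin(\psi/2)}\Big\rangle\ \sup_{0<k<\Omega,\ 0<\zeta<1}\ \frac1{g(k)}\int_k^\Omega g(\zeta L)\,g\big((1-\zeta)L\big)\,dL .\tag{3.2}$$

This constant depends only on the Higgs decay and the mass window. Our main result is that, **for every recoil spectrum and every dependence of that spectrum on the couplings,**

$$I_0-I_{\rm new}\ \le\ R\,(I_0-I_{\rm old}),\qquad R=\frac{qC}{2(1-q)+qC}.\tag{3.3}$$

The $Z$ width, the interference, initial-state radiation, beam polarization and dimension-six operators in the production are therefore all covered.

The proof is given in Appendix A, and the idea is as follows. For an event with neutrinos in one jet, the conventional analysis locates $x$ only within an interval. For an event with neutrinos in both jets, the new analysis also locates $x$ within an interval. We show that the probability density of the second kind of interval is pointwise at most $C$ times that of the first. When $C\le1$, the worst events of the new analysis are thus at least as informative as the one-jet losses of the conventional one.

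For back-to-back jets and an exponential spectrum, $C=1-e^{-\Omega/\lambda}<1$. Hence $R<q/(2-q)=0.27$ for all $\lambda$ and $\Omega$, and in the benchmark

$$C=0.86,\qquad R=0.24 .\tag{3.4}$$

This value depends only weakly on our choices. A flat spectrum covering the window also has $C\le1$. Allowing gluon radiation with $\psi\ge140^\circ$ raises the benchmark value to at most $R=0.25$.

The bound extends to kinematic fits of the type used in Ref. [4]. A fit with $\kappa=0$ depends only on $v$ and is already included. For a fit with an even function $\kappa(c)$ obeying $|\kappa'|\le B$, analysed jointly with $m_v$, Eq. (3.3) holds with $C$ replaced by $(1+B)C$. For $\kappa=\beta c^2$ we have $B=2\beta<1.2$ over the whole phase space, which gives $R<0.41$ in the benchmark.

We now include other measurements, with total information $J$. The one-sigma uncertainty $\Delta$ on the $a$-th parameter, with all others profiled, satisfies

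$$\Delta^{-2}=\min_{u:\ u_a=1}u^T(I+J)\,u .\tag{3.5}$$

Equation (3.3) is equivalent to $I_{\rm new}+J\ge(1-R)(I_0+J)+R\,(I_{\rm old}+J)$. The minimum of a sum is at least the sum of the minima, so

$$\frac1{\Delta^2_{\rm new}}\ \ge\ \frac{1-R}{\Delta_0^2}+\frac R{\Delta^2_{\rm old}} .\tag{3.6}$$

In the benchmark, more than three quarters of the gap in $\Delta^{-2}$ between the conventional analysis and a perfect detector is closed. This applies to the fusion rate, the $hWW$ coupling, the total width and each of the eleven effective-field-theory parameters of Ref. [3].

The gap itself is modest, because the Breit–Wigner tails of the $Z$ hide part of the fusion signal even in a perfect detector. Appendix B gives a rough estimate, which is not a bound. A conventional two-dimensional fit loses about 10% of the information in events with $k=6.5$ GeV, and about 30% in events with $k=13$ GeV. The new variable loses none in either case. Averaged over the sample, this suggests an improvement of a few per cent in the precision on the fusion rate. The gain over a fit to $m^p_{\rm recoil}$ alone is at least as large.

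We have not proved Eq. (3.3) with detector noise, missed tags or non-Higgs backgrounds. For noise, Eq. (2.11) gives a weaker leading-order statement,

$$I_{\rm new}\ge P_0\,I_{\rm free}(\sigma_j)+P_1\,I_{\rm free}(\sqrt2\,\sigma_j).\tag{3.7}$$

Here $I_{\rm free}(\sigma)$ is the information in the recoil mass from the $\kappa=0$ fit, for a neutrino-free sample of the same size with jet resolution $\sigma$.

Like any variable that imposes $m_h$, $m^\nu_{\rm recoil}$ distorts the $ZZ$ background, so $m_{\rm recoil}$ and $m_v$ should be kept in a realistic fit. The $b\bar b(\gamma)$ background, with photons along the beam, does not affect Eq. (3.1) in our idealization. Its visible transverse momentum vanishes in untagged events and is antiparallel to the transverse part of $\hat n_i$ in singly tagged ones. Both configurations have zero measure for the signal, which is the basis of the usual transverse momentum and acoplanarity cuts.

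## 4 Applications to events without lepton tags

The flight directions help even if no lepton information is used. We still assume that $v$ is measured correctly, but make no assumption on the distribution of the neutrino energies.

Define $\alpha_i=v\cdot n_i$, $N=n_1\cdot n_2$ and $M=(m_h^2-m_v^2)/2$. The mass constraint on Eq. (2.3) reads $M=\alpha_1\varepsilon_1+\alpha_2\varepsilon_2+N\varepsilon_1\varepsilon_2$, or

$$(\alpha_2+N\varepsilon_1)(\alpha_1+N\varepsilon_2)=Q^2,\qquad Q^2\equiv\alpha_1\alpha_2+NM .\tag{4.1}$$

The solutions with $\varepsilon_i\ge0$ are labelled by $X=\alpha_2+N\varepsilon_1\in[\alpha_2,\,Q^2/\alpha_1]$, and have

$$E_h=E_v+\frac{X+Q^2/X-\alpha_1-\alpha_2}{N}.\tag{4.2}$$

This function is convex in $X$, is stationary at $X=Q$, and equals $E^{(2)}$ and $E^{(1)}$ at the two ends. Its minimum is therefore

$$E_{\min}=\begin{cases}E_v+(2Q-\alpha_1-\alpha_2)/N&\text{if }Q\ge\max(\alpha_1,\alpha_2),\\ \min\big(E^{(1)},E^{(2)}\big)&\text{otherwise.}\end{cases}\tag{4.3}$$

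The variable $m^{\max}_{\rm recoil}=m(E_{\min})$ is the largest true recoil mass compatible with the event.

We call a selection migration-free at $m_c$ if no event with true recoil mass at or above $m_c$ can pass it. The cut $m^{\max}_{\rm recoil}<m_c$ has this property. It also contains every other migration-free selection based on $v$, $\hat n_1$ and $\hat n_2$. Indeed, any event that fails the cut has a solution of Eq. (4.1) with recoil mass at least $m_c$, and so must be rejected. For $m_c<m_Z$ the cut removes all $hZ$ events with an on-shell $Z$. This remains true with initial-state radiation, which can only increase the recoil mass.

We can compare this with the best cut based on $v$ alone. Adding neutrinos never decreases $E+|\vec p\,|$, and $E_h=\frac12(w+m_h^2/w)$ increases with $w=E_h+|\vec p_h|\ge m_h$. For $E_v+|\vec p_v|\ge m_h$ it follows that

$$E_h\ \ge\ E_v+\frac M{E_v+|\vec p_v|}.\tag{4.4}$$

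Equality is reached by a single neutrino opposite to $\vec p_v$, so this bound cannot be improved without the directions.

The cost of a migration-free cut is set by how far its lower bound on $x$ lies below the true value. If the fusion spectrum is flat over this distance, the number of events lost is the density times the mean distance. We evaluate this at leading order for fixed $k_1$ and $k_2$, with $L=k_1+k_2$.

Equation (4.4) corresponds to $\kappa=1$, so its bound is $x+e_z-L$ and the mean distance is $L$. For Eq. (4.3), the two end points are

$$x^{(1)}=x+k_2(c_1-c_2),\qquad x^{(2)}=x-k_1(c_1-c_2).\tag{4.5}$$

The difference $c_1-c_2$ is one component of an isotropic vector of length $2\sin(\psi/2)$. It is therefore uniform on $[-2\sin(\psi/2),\,2\sin(\psi/2)]$, and

$$\big\langle x-\min(x^{(1)},x^{(2)})\big\rangle=\frac L2\sin\frac\psi2\ \le\ \frac L2 .\tag{4.6}$$

In this approximation $m^{\max}_{\rm recoil}$ loses at most half as many fusion events as the best migration-free cut on the visible four-momentum, for any neutrino spectrum.

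## 5 Conclusions

The recoil mass $m^\nu_{\rm recoil}$ returns the missing energy to the jet that lost it. It needs one lepton tag and one flight direction, and no assignment of particles to decay vertices. In our benchmark at 240 GeV its resolution is 46% better than that of $m^p_{\rm recoil}$, and 38% better than that of the best kinematic fit without tags. A sizable advantage remains at a tagging efficiency of 80%.

When neutrinos are the only source of error, the method reduces the information they destroy by more than a factor of four, relative to any analysis of the visible energy and momentum. This leading-order result holds for every production spectrum and carries over to every parameter of a global fit. Without tags, $m^{\max}_{\rm recoil}$ defines the largest migration-free signal region.

These statements hold within the model described above. We do not give a new projected uncertainty for CEPC or FCC-ee, nor do we claim to outperform the classifiers of Ref. [6] on simulated events. Both would require a detector simulation with all backgrounds. Our estimate of the gain over a two-dimensional fit is a few per cent in precision, and Eq. (3.3) shows that this is most of what any neutrino correction can provide in this setting.

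## A The information lost in the reconstruction

It suffices to prove Eq. (3.3) along each direction in parameter space and at each polar angle. Let $f(x)$ be the expected event density before the mass cut, and let $S(x)$ be the derivative of $\ln f$ along the chosen direction. We write $\langle\!\langle\cdot\rangle\!\rangle$ for the expected sum over selected events, so that $I_0=\langle\!\langle S^2\rangle\!\rangle$.

Suppose an analysis records data $y$ whose distribution at fixed $x$ does not depend on the parameters. The logarithmic derivative of the event density in $y$ is then the conditional mean $\bar S(y)$ of $S(x)$, and $I=\langle\!\langle\bar S^2\rangle\!\rangle$. Since the conditional mean minimizes the squared error, we obtain the standard missing-information identity

$$D\equiv I_0-I=\min_t\big\langle\!\big\langle[S(x)-t(y)]^2\big\rangle\!\big\rangle,\tag{A.1}$$

where the minimum is over all functions $t$. Two properties follow directly. Recording more data cannot increase $D$. Also, the loss for a union of event classes is at least the sum of their separate losses.

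Consider data in the form of an interval $[x-a,\,x+b]$, where $a,b\ge0$ have a density $w(a,b)$ that includes the acceptance. Only the two end points are observed. The loss is

$$D[w]=\min_t\int dx\,da\,db\ f(x)\,w(a,b)\,\big[S(x)-t(x-a,x+b)\big]^2 .\tag{A.2}$$

The integrand is non-negative for every $t$, so

$$w'\le C\,w\ \text{ pointwise}\quad\Longrightarrow\quad D[w']\le C\,D[w].\tag{A.3}$$

**Neutrinos in one jet, conventional analysis.** Here $e^0=-k$ and $e_z=-kc$, so $(E_v,|\vec p_v|)$ is equivalent to $(x-kc,\,k)$. This in turn is equivalent to the interval with $a=k(1+c)$ and $b=k(1-c)$. The density of $(k,c)$ is $g(k)/2$ and the Jacobian is $2k$. Hence

$$w_1(a,b)=\frac{g(k)}{4k},\qquad k=\frac{a+b}2<\Omega .\tag{A.4}$$

**Neutrinos in both jets, new analysis.** The data include the interval between the two points in Eq. (4.5). Let $u=|c_1-c_2|/2$, which is uniform on $[0,u_0]$ with $u_0=\sin(\psi/2)$. Then $(a,b)$ is $2u(k_1,k_2)$ or $2u(k_2,k_1)$, and the two cases have the same density. We again set $k=(a+b)/2$, and define $\zeta=a/(a+b)$. At fixed $\psi$,

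$$\begin{aligned}w_2(a,b)&=\frac1{u_0}\int_0^{u_0}\frac{du}{4u^2}\,g\Big(\frac a{2u}\Big)g\Big(\frac b{2u}\Big)\,\Theta\Big(\Omega-\frac ku\Big)\\ &=\frac1{4k\,u_0}\int_{k/u_0}^\Omega g(\zeta L)\,g\big((1-\zeta)L\big)\,dL ,\end{aligned}\tag{A.5}$$

where we substituted $L=k/u$. The density vanishes for $k>u_0\Omega$.

We lower the limit of integration from $k/u_0$ to $k$ and average over $\psi$. Comparison with Eqs. (3.2) and (A.4) gives $w_2\le Cw_1$, and therefore

$$D[w_2]\le C\,D[w_1].\tag{A.6}$$

**Combining the classes.** The new analysis loses information only in doubly tagged events, so we write $D_{\rm new}=q^2D_2$. Let $q^2D_2^{\rm old}$ be the conventional loss for this class taken alone. The new analysis records both the interval and the conventional variables, so $D_2\le D[w_2]$ and $D_2\le D_2^{\rm old}$. It follows that

$$D_{\rm old}\ \ge\ 2q(1-q)\,D[w_1]+q^2D_2^{\rm old}\ \ge\ \Big[\frac{2q(1-q)}C+q^2\Big]D_2=\frac{D_{\rm new}}R .\tag{A.7}$$

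This is Eq. (3.3).

For the exponential spectrum, the expression under the supremum in Eq. (3.2) equals $1-e^{-(\Omega-k)/\lambda}$. For a spectrum flat on $[0,\Lambda]$ with $\Lambda\ge\Omega$, it equals $(\Omega-k)/\Lambda$. These give the values of $C$ quoted in Section 3.

**Kinematic fits.** For an event with neutrinos in one jet, a fit returns $x-k[c+\kappa(c)]$. Together with $k$, this is equivalent to $(x-k\tilde c,\,k)$, where $\tilde c=c+\kappa(c)-\kappa(1)$.

Since $\kappa$ is even, $\tilde c=\pm1$ at $c=\pm1$, so $\tilde c$ takes every value in $[-1,1]$. Since $|d\tilde c/dc|\le1+B$, its density on that range is at least $1/[2(1+B)]$. We drop the non-negative contribution to Eq. (A.1) from $|\tilde c|>1$ and apply Eq. (A.3). The loss in this class is then at least $D[w_1]/(1+B)$. With the fitted mass counted among the conventional variables, Eq. (A.7) follows with $C$ replaced by $(1+B)C$.

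**A check to all orders.** One case can be treated without expanding in the neutrino energies or neglecting the smearing of the polar angle. Take two massless jets, no mass window, and $v=e^{-\ell_1}p_1+e^{-\ell_2}p_2$, with $\ell_i$ exponentially distributed in a jet with neutrinos. The rescaling fit gives

$$\frac{m_h}{m_v}\,v=e^{\delta}p_1+e^{-\delta}p_2,\qquad\delta=\frac{\ell_2-\ell_1}2 .\tag{A.8}$$

The difference of two independent, identically distributed exponential variables has the same distribution as one of them with a random sign. At fixed $p_h$, the fitted four-momentum is therefore distributed identically whether one jet or both contain neutrinos.

Call the corresponding loss $D_*$. An analysis of the fitted recoil mass and polar angle loses at least $q(2-q)D_*$, while ours loses at most $q^2D_*$. The ratio is at most $q/(2-q)$, which is Eq. (3.3) with $C=1$.

## B Expressions for the resolutions and the size of the gain

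For the exponential spectrum, define

$$F_n=1-e^{-\Omega/\lambda}\sum_{j=0}^{n-1}\frac{(\Omega/\lambda)^j}{j!}.\tag{B.1}$$

In the benchmark, $F_1,\dots,F_4=0.865,\ 0.594,\ 0.323,\ 0.143$.

With neutrinos in one jet, the $n$-th moment of $L$ within the window is $n!\,\lambda^nF_{n+1}$. With neutrinos in both, $L$ has the density $Le^{-L/\lambda}/\lambda^2$, and the moment is $(n+1)!\,\lambda^nF_{n+2}$. In the second case $k_1/L$ is uniform on $[0,1]$, so $(k_1-k_2)^2$ and $k_2^2$ both average to $L^2/3$.

The acceptance is $\mathcal A=(1-q)^2+2q(1-q)F_1+q^2F_2=0.862$, and

$$\begin{aligned}P_1&=2q(1-q)F_1/\mathcal A=0.488,&V_1&=4q(1-q)\lambda^2F_3/\mathcal A=36.5\ {\rm GeV}^2,\\ P_2&=q^2F_2/\mathcal A=0.121,&V_2&=2q^2\lambda^2F_4/\mathcal A=5.8\ {\rm GeV}^2 .\end{aligned}\tag{B.2}$$

We also have $\langle L\rangle=2\lambda[q(1-q)F_2+q^2F_3]/\mathcal A=4.68$ GeV and $\langle L^2\rangle=V_1+3V_2$. With $\sigma_j=2.2$ GeV,

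$$\langle e_z^2\rangle=17.4\ {\rm GeV}^2,\qquad{\rm Var}\,e^0=2\sigma_j^2+\langle L^2\rangle-\langle L\rangle^2=41.9\ {\rm GeV}^2 .\tag{B.3}$$

The first three rows of Table 1 are $K(\langle e_z^2\rangle+\kappa^2\,{\rm Var}\,e^0)^{1/2}$ with $\kappa=\kappa_0,\ \beta,\ 0$.

For $m^\nu_{\rm recoil}$ every error is proportional to $c$, so the mean vanishes and the variance carries a factor $\langle c^2\rangle=1/3$. The remaining factor in Eq. (2.12) has three parts.

- Detector noise contributes $4\sigma_j^2$ in singly tagged events and $2\sigma_j^2$ in all others. The singly tagged fraction is $\eta P_1+2\eta(1-\eta)P_2$.
- Neutrinos in one jet contribute only if the tag is missed, which gives $(1-\eta)V_1$.
- Neutrinos in both jets give $4V_2$ if exactly one jet is tagged, which has probability $2\eta(1-\eta)$, and $V_2$ otherwise.

Finally, we derive the estimate quoted in Section 3. We take a fusion density $\rho$ that is flat in $E_h$, fix the $hZ$ rate, and ignore interference and radiation. At 240 GeV the distance $y$ of $E_h$ from the $hZ$ peak runs from $-10.2$ to $17.3$ GeV. The peak is a Lorentzian of half-width $\gamma_Z=m_Z\Gamma_Z/(2\sqrt s)=0.47$ GeV. Keeping only its tails gives

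$$f\simeq\rho\Big(1+\frac{d^2}{y^2}\Big),\qquad d^2=\frac{N_{hZ}\,\gamma_Z}{\pi\rho}.\tag{B.4}$$

A rate ratio of seven gives $d=5.4$ GeV. The information on the fusion signal strength is then $I_0=\int dy\,\rho^2/f=\rho\times14.8$ GeV.

At fixed $k$, the conventional analysis smears $y$ uniformly over $\pm h$, with $h=k|\vec p_h|/m_h=0.41\,k$. This hides the region $|y|<h$ and replaces $1/y^2$ by $1/(y^2-h^2)$ outside it. Neglecting the ends of the spectrum, the loss is $\rho\,[W(h)-W(0)]$, where for $h\le d$

$$W(h)=2h+2\int_h^\infty\frac{d^2\,dy}{y^2-h^2+d^2}=2h+\frac{2d^2}{\sqrt{d^2-h^2}}\arccos\frac hd .\tag{B.5}$$

The values $W(0)=\pi d$, $W(d/2)=3.42\,d$ and $W(d)=4d$ correspond to losses of 10% of $I_0$ at $k=6.5$ GeV and 31% at $k=13$ GeV.
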